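\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Elementary Proofs of the Bounds for\\ Deterministic Connectivity Sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

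\begin{abstract}
How many bits must be kept about an $n$-vertex graph in order to tell, without error, whether it stays connected when some of its edges are removed? Khanna, Putterman and Sudan, and independently Parter and Tzalik, recently showed that the answer lies between $\widetilde\Omega(n^{3/2})$ and $\widetilde O(n^{7/4})$. We give short, self-contained proofs of both bounds, in the form $\Omega(n^{3/2}/\sqrt{\log n})$ and $O(n^{7/4}\log^2 n)$.

The hardest step in the work of Khanna, Putterman and Sudan is to show that a bilinear form in random signs has a positive characteristic function near zero. They devote a long analytic appendix to it. We prove it in about a page, for a wider range of parameters, by looking at the maximum of one auxiliary function. A Fourier identity and the Cauchy--Schwarz inequality then give the lower bound. The upper bound needs only a fixed partition of the vertices, a Vandermonde matrix and Hoeffding's inequality.

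\medskip\noindent\textbf{AI Disclosure:} This paper, including its proofs, was produced by an AI model.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

How short can a description of a graph be if it must reveal which sets of edges disconnect the graph? Khanna, Putterman and Sudan \cite{KPS} formalize this as the \emph{deterministic one-way connectivity problem}. Alice has a simple graph $G_A$ on the vertex set $[n]$, and Bob has a set of edges $G_B\subseteq G_A$. Alice sends Bob one message of $m$ bits. From the message and $G_B$, he must always answer correctly whether $G_A-G_B$ is connected.

If randomness and a small error probability are allowed, $\widetilde O(n)$ bits are enough \cite{AGM}. A deterministic message from which Bob can name a surviving edge needs $\Omega(n^2)$ bits, since he could extract the edges of $G_A$ one at a time. The main theorem of \cite{KPS} says that the complexity of deterministic connectivity is polynomially far from both of these.

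\subsection{Our Results}

We give a new proof of that theorem \cite[Theorem 1.1]{KPS}.

\begin{theorem}\label{thm:main}
The deterministic one-way connectivity problem on $n$ vertices has a protocol with $m=O(n^{7/4}\log^2 n)$. Every protocol for it has $m=\Omega(n^{3/2}/\sqrt{\log n})$.
\end{theorem}

The lower bound gains a factor $\sqrt{\log n}$ over the one proved in \cite{KPS}, but our aim is simplicity. We assume only textbook facts. Three parts of the original argument are replaced.

\begin{enumerate}
\item The key inequality behind the lower bound is proved in \cite[Appendix A]{KPS} using the Brascamp--Lieb inequality, an entropy bound for lattice sums, three covariance estimates for spin systems, and a specially built positive approximation to the cosine. We use a maximization argument and Markov's inequality (Section~\ref{sec:keyproof}).
\item The passage from that inequality to graphs in \cite[Section 8]{KPS} goes through $2$-lifts, Lov\'asz's bound \cite{Lov}, and the diagonalization of a matrix congruent to the certificate. We use one integral (Section~\ref{sec:fourier}).
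\item The upper bound in \cite[Section 4]{KPS} needs a vertex-cover sketch and a nonnegative sparse-recovery sketch, both obtained from random matrices. We need neither (Section~\ref{sec:upper}).
\end{enumerate}

\subsection{Related Work}

\paragraph{What we take from Khanna, Putterman and Sudan.}
The outline of both proofs is due to \cite{KPS}. The sketch in Lemma~\ref{lem:dense}, together with its analysis, comes from their weaker $\widetilde O(n^{1.8})$ protocol. Repeated halving, derandomized in the manner of Newman \cite{New}, comes from their $\widetilde O(n^{7/4})$ protocol. Our contribution to the upper bound is the observation that these two pieces already fit together. For the lower bound we use the bipartite graphs and rank-one sign patterns of \cite[Section 7]{KPS}, and their insight that positivity of a characteristic function is what has to be shown. Everything we use is proved again below.

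\paragraph{Other proofs.}
Parter and Tzalik \cite{PT} obtained both exponents independently. Definition~\ref{def:conflict} is their notion of cut compatibility. Their upper bound also halves the graph repeatedly. It uses lossless expanders with two rounds of amplification, and finds the halves by matrix balancing. Our proof has no expanders and only one counting step. Their approach also allows polynomial-time encoding, and Yao and Liu \cite{YL} add polynomial-time decoding; we do not consider running time. The operator-norm guarantee used in \cite{YL} implies, up to a logarithm, an error bound of the kind in our Lemma~\ref{lem:chains}. We were unable to consult the lower-bound proof of \cite{PT}, which its authors connect with the Ising model. Our comparison for the lower bound is therefore with \cite{KPS}, and we cannot exclude some overlap with \cite{PT}.

\paragraph{Classical ideas.}
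Bounding a set with forbidden differences by means of a positive exponential sum is the method of Delsarte \cite{Del} and of Kamae and Mend\`es France \cite{KM}; see \cite{MR} for a general account. In the key inequality we remove a shift by passing to the Fourier side, where it becomes a phase, as Banaszczyk \cite{Ban} does for Gaussian sums over lattices. Choosing an extremal tilt to obtain a well-behaved measure is analogous to passing to a spread link in the work on sunflowers \cite{ALWZ}.

\subsection{Technical Overview}

Two graphs \emph{conflict} if, across some cut, the edges of one form a proper subset of the edges of the other. Up to adding two vertices, a protocol is the same thing as an assignment of messages that separates all conflicting pairs.

\subsubsection{Upper Bound}

Suppose that two conflicting graphs get the same message. Let $F$ be the set of surplus edges across the cut, and let $U$ be the set of their endpoints. Alice halves her graph again and again and sketches every level, so we may pass to the last level at which $F$ is nonempty. At that level $|F|$ is at most twice the error made in one halving.

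Both \cite{KPS} and \cite{PT} bound this error by about $n^{3/2}$, and then design sketches that force $|F|$ to be larger. However, only pairs inside $U$ matter, and on those pairs the error is at most $\sqrt n\,|U|$. So it is enough to force $F$ to have \emph{average degree} above $4\sqrt n$, and a very simple sketch does that.

\subsubsection{Lower Bound}

A Fourier computation reduces the lower bound to showing that $\E_\tau\prod_i\cos((B\tau)_i)$ is positive and not too small. Here $\tau$ is a vector of random signs and $B$ is a matrix whose rows and columns are short. For most $\tau$ all the cosines are positive. The difficulty is that their product is typically exponentially small, so that rare negative terms might outweigh it. We need $B\tau$ to remain small when $\tau$ is \emph{reweighted} by the size of the product.

To show this, we shift the arguments of the cosines, tilt $\tau$ by $e^{\ip h\tau}$ at a price of $e^{-2\norm h^2}$, and choose the shift and tilt that maximize the total weight. At a maximizer, or even a near-maximizer, further tilting gains little. This says precisely that $\tau$ is subgaussian under the reweighted measure. It follows that there is almost no cancellation at the maximizer, and so we may average over the two sign vectors of the bilinear form in the opposite order. Doing so removes the shift and the tilt, and replaces $B$ by $B^T$. Doing it twice shows that \emph{no shift and no tilt} is itself a near-maximizer, which is what we needed.

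\subsection{Open Questions}

The gap between the exponents $3/2$ and $7/4$ remains, and \cite{KPS} conjecture that $3/2$ is correct. A smaller question is whether Theorem~\ref{thm:key} holds with $\rho$ an absolute constant. This would give a lower bound of $\Omega(n^{3/2})$.

\subsection{Organization}

Section~\ref{sec:prelim} restates the problem in terms of conflicts. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of Theorem~\ref{thm:main} and can be read independently.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Setting}

We assume throughout that $n$ is sufficiently large, and we identify a graph on $[n]$ with its edge set. For $S\subseteq[n]$, let $\delta_G(S)$ be the set of edges of $G$ with exactly one endpoint in $S$. For disjoint $X,Y\subseteq[n]$, let $e_G(X,Y)$ be the number of edges between $X$ and $Y$. We write $A_G$ for the adjacency matrix, $\norm{\cdot}$ for the Euclidean norm, and $\ii$ for $\sqrt{-1}$.

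\begin{definition}\label{def:conflict}
Graphs $G$ and $H$ \emph{conflict} if $\delta_G(S)\subsetneq\delta_H(S)$ or $\delta_H(S)\subsetneq\delta_G(S)$ for some $S$. An assignment of messages to the graphs on $[n]$ is \emph{proper} if conflicting graphs always get different messages.
\end{definition}

\begin{claim}\label{clm:proper}
\leavevmode
\begin{enumerate}
\item A proper assignment of $m$-bit messages on $n$ vertices gives an $m$-bit protocol on $n$ vertices.
\item An $m$-bit protocol on $n+2$ vertices gives a proper assignment of $m$-bit messages on $n$ vertices.
\end{enumerate}
\end{claim}

\begin{proof}
For the first item, Bob picks any graph $H\supseteq G_B$ that has the message he received, and answers according to $H-G_B$. Suppose that no edge of $G_A-G_B$ crosses $S$. Then $\delta_{G_A}(S)\subseteq G_B\subseteq H$, so $\delta_{G_A}(S)\subseteq\delta_H(S)$. These sets are equal because $G_A$ and $H$ do not conflict, so no edge of $H-G_B$ crosses $S$. The converse holds by symmetry. Thus $G_A-G_B$ and $H-G_B$ have the same empty cuts, and hence the same components.

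For the second item, form $G^+$ from $G$ by adding two nonadjacent vertices $s,t$, each joined to all of $[n]$. Assign to $G$ the message that Alice sends for $G^+$. Suppose that $\delta_G(S)\subsetneq\delta_H(S)$, and put $G_B=\delta_{G^+}(S\cup\{s\})$. This set lies in both $G^+$ and $H^+$, and $G^+-G_B$ is disconnected. In $H^+-G_B$, the vertex $s$ is joined to all of $S$, the vertex $t$ is joined to all of $[n]\setminus S$, and an edge of $\delta_H(S)$ survives. So $H^+-G_B$ is connected, and the two messages must differ.
\end{proof}

\subsection{Concentration and Sparse Recovery}

\begin{fact}[Hoeffding \cite{Hoe}]\label{fact:hoeffding}
For $t>0$, a sum of at most $N$ independent uniform signs exceeds $t$ in absolute value with probability at most $2e^{-t^2/(2N)}$.
\end{fact}

\begin{fact}\label{fact:vandermonde}
Let $q>n$ be prime, and let $P\in\F_q^{d\times n}$ have entries $P_{j,v}=v^{j-1}$. Every nonzero $y\in\F_q^n$ with $Py=0$ has more than $d$ nonzero entries.
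\end{fact}

The second fact holds because any $s\le d$ columns of $P$, restricted to the first $s$ rows, form an invertible Vandermonde matrix.

\section{An \texorpdfstring{$O(n^{7/4}\log^2 n)$}{O(n\^{}(7/4) log\^{}2 n)} Upper Bound}\label{sec:upper}

By Claim~\ref{clm:proper}, the upper bound in Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:upper}
The graphs on $[n]$ have a proper assignment of messages of $O(n^{7/4}\log^2n)$ bits.
\end{theorem}

The building block is a sketch that forces surplus edges to be dense.

\begin{lemma}\label{lem:dense}
There is a sketch $\sk(G)$ of $O(n^{7/4}\log n)$ bits with the following property. Suppose that $\sk(G)=\sk(H)$ and $\delta_G(S)\subsetneq\delta_H(S)$. Let $F=\delta_H(S)\setminus\delta_G(S)$, and let $U$ be the set of endpoints of the edges in $F$. Then $|F|>2\sqrt n\,|U|$.
\end{lemma}

We first deduce the theorem and then prove the lemma.

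\subsection{Proof of Theorem~\ref{thm:upper}}

Let $L=\lceil2\log_2n\rceil+1$. A \emph{chain} is a sequence of graphs $K_n=M_0\supseteq M_1\supseteq\dots\supseteq M_L$. It is \emph{good} for $G$ if $M_L=\emptyset$ and, for all $0\le\ell<L$ and all disjoint nonempty $X,Y\subseteq[n]$,
\begin{equation}\label{eq:good}
\bigl|e_{G\cap M_\ell}(X,Y)-2e_{G\cap M_{\ell+1}}(X,Y)\bigr|\le\sqrt n\,(|X|+|Y|).
\end{equation}

\begin{lemma}\label{lem:chains}
There is a list of $n^2$ chains that contains a good chain for every graph on $[n]$.
\end{lemma}

\begin{proof}
Build a random chain by keeping each edge of $M_\ell$ in $M_{\ell+1}$ independently with probability $1/2$. Fix $G$. Given $M_\ell$, the difference in \eqref{eq:good} is a sum of at most $|X||Y|\le(|X|+|Y|)^2/4$ independent uniform signs. By Fact~\ref{fact:hoeffding}, each instance of \eqref{eq:good} fails with probability at most $2e^{-2n}$. So the chain fails to be good for $G$ with probability at most
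\[
L\cdot3^n\cdot2e^{-2n}+\binom n2 2^{-L}\le\frac12 .
\]
Among $n^2$ independent chains, the probability that some graph has no good one is therefore at most $2^{\binom n2}2^{-n^2}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix such a list. The message for $G$ consists of the index of the first chain that is good for $G$, and the sketches $\sk(G\cap M_\ell)$ for $0\le\ell<L$. It has $O(n^{7/4}\log^2n)$ bits.

Suppose that $G$ and $H$ have the same message and that $\delta_G(S)\subsetneq\delta_H(S)$. They use the same chain; write $G_\ell=G\cap M_\ell$ and $H_\ell=H\cap M_\ell$. The inclusion $\delta_{G_\ell}(S)\subseteq\delta_{H_\ell}(S)$ holds at every level. It is strict at level $0$ and is an equality at level $L$. Choose $\ell$ so that it is strict at level $\ell$ and an equality at level $\ell+1$.

Let $F=\delta_{H_\ell}(S)\setminus\delta_{G_\ell}(S)$, let $U$ be its set of endpoints, and put $X=U\cap S$ and $Y=U\setminus S$. Then
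\[
e_{H_\ell}(X,Y)-e_{G_\ell}(X,Y)=|F|
\qquad\text{and}\qquad
e_{H_{\ell+1}}(X,Y)=e_{G_{\ell+1}}(X,Y).
\]
Applying \eqref{eq:good} to both graphs gives $|F|\le2\sqrt n\,|U|$. Since $\sk(G_\ell)=\sk(H_\ell)$, this contradicts Lemma~\ref{lem:dense}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dense}}

\begin{proof}
Let $r=\lceil n^{1/4}\rceil$, and partition $[n]$ into at most $r^3$ groups of at most $r$ vertices each. Take a prime $n<q\le2n$ and the matrix $P$ of Fact~\ref{fact:vandermonde} with $d=4r^3$. The sketch $\sk(G)$ consists of the integer vectors $A_G\one_C$ for all groups $C$, and the matrix $PA_G$ over $\F_q$. These are at most $5r^3n$ numbers of $O(\log n)$ bits each.

Let $G,H,S,F,U$ be as in the lemma, and put $D=A_H-A_G$. Equality of the sketches means that $D\one_C=0$ for every group $C$ and that $PD=0$ over $\F_q$. Fix a group $C$ that meets $U$, and consider the integer vector
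\[
y=D\one_{C\cap S}=-D\one_{C\setminus S}.
\]
Compute $y_v$ from the first expression if $v\notin S$, and from the second if $v\in S$. In either case only pairs that cross $S$ contribute, and on such pairs $D$ is the indicator of $F$. Hence $|y_v|$ is the number of $F$-neighbors of $v$ in $C$.

In particular $y$ is nonzero, and it stays nonzero modulo $q$ because $|y_v|<q$. Since $Py=PD\one_{C\cap S}=0$, Fact~\ref{fact:vandermonde} gives
\[
\sum_{v\in C}\deg_F(v)=\sum_{v\in[n]}|y_v|>4r^3\ge4\sqrt n\,|C|.
\]
Summing over the groups that meet $U$ yields $2|F|>4\sqrt n\,|U|$.
\end{proof}

\section{An \texorpdfstring{$\Omega(n^{3/2}/\sqrt{\log n})$}{Omega(n\^{}(3/2)/sqrt(log n))} Lower Bound}\label{sec:lower}

By Claim~\ref{clm:proper}, the lower bound in Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:lower}
Every proper assignment of $m$-bit messages to the graphs on $[n]$ has $m=\Omega(n^{3/2}/\sqrt{\log n})$.
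\end{theorem}

\subsection{The Key Inequality}

Below, $\E_\sigma$ and $\E_\tau$ denote averages over independent uniform vectors $\sigma,\tau\in\{\pm1\}^k$. For $B\in\R^{k\times k}$, define
\[
\phi(B)=\E_{\sigma,\tau}\,e^{\ii\sigma^TB\tau}=\E_\tau\prod_{i=1}^k\cos\bigl((B\tau)_i\bigr).
\]

\begin{theorem}\label{thm:key}
Let $\rho=1/(128\ln(80k))$. If every row and every column of $B\in\R^{k\times k}$ has squared norm at most $\rho$, then $\phi(B)\ge2^{-k-1}$.
\end{theorem}

This plays the role of \cite[Theorem 8.2]{KPS}, where the squared norms are of order $1/\log^2k$. We first show how it implies Theorem~\ref{thm:lower}.

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:fourier}

Let $k=\lfloor n/2\rfloor$, and fix distinct vertices $a_1,\dots,a_k,b_1,\dots,b_k$. For $x\in\zo^{k\times k}$, let $G_x$ consist of the edges $a_ib_j$ with $x_{ij}=1$.

\begin{claim}\label{clm:signs}
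Suppose that $x\ne y$, and that some $\sigma,\tau\in\{\pm1\}^k$ satisfy $\sigma_i\tau_j(y_{ij}-x_{ij})\ge0$ for all $i,j$. Then $G_x$ and $G_y$ conflict.
\end{claim}

\begin{proof}
After swapping $x$ with $y$ and negating $\sigma$ if necessary, we may assume that $x$ and $y$ differ at a position where $\sigma_i\tau_j=1$. Let $S=\{a_i:\sigma_i=1\}\cup\{b_j:\tau_j=-1\}$. The pair $a_ib_j$ crosses $S$ exactly when $\sigma_i\tau_j=1$, and for these pairs $x_{ij}\le y_{ij}$. So $\delta_{G_x}(S)\subsetneq\delta_{G_y}(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By the pigeonhole principle, there is a set $\cA\subseteq\zo^{k\times k}$ of size at least $2^{k^2-m}$ whose graphs all get the same message. No two of these graphs conflict. Let $p=\sqrt{\rho/k}\le1/2$, let $\alpha$ be uniform on $[0,2\pi)^{k\times k}$, and write $\ip x\alpha=\sum_{i,j}x_{ij}\alpha_{ij}$. Define
\[
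f(\alpha)=\sum_{x\in\cA}e^{\ii\ip x\alpha},
\qquad
K_{\sigma,\tau}(\alpha)=\prod_{i,j}\exp\bigl(p\,e^{\ii\sigma_i\tau_j\alpha_{ij}}\bigr).
\]
Expanding each outer exponential as a power series writes $K_{\sigma,\tau}$ as an absolutely convergent sum $\sum_{z\in\Z^{k\times k}}\widehat K_{\sigma,\tau}(z)e^{\ii\ip z\alpha}$. Here $\widehat K_{\sigma,\tau}(0)=1$, and $\widehat K_{\sigma,\tau}(z)=0$ unless $\sigma_i\tau_jz_{ij}\ge0$ for all $i,j$. So Claim~\ref{clm:signs} gives, for every $\sigma$ and $\tau$,
\begin{equation}\label{eq:identity}
\E_\alpha\bigl[|f|^2K_{\sigma,\tau}\bigr]=\sum_{x,y\in\cA}\widehat K_{\sigma,\tau}(y-x)=|\cA|.
\end{equation}
By Euler's formula, $K_{\sigma,\tau}(\alpha)=w(\alpha)\,e^{\ii\sigma^TB_\alpha\tau}$, where
\[
w(\alpha)=\prod_{i,j}e^{p\cos\alpha_{ij}}>0,
\qquad
(B_\alpha)_{ij}=p\sin\alpha_{ij}.
\]
The rows and columns of $B_\alpha$ have squared norm at most $kp^2=\rho$. Averaging \eqref{eq:identity} over $\sigma,\tau$ and applying Theorem~\ref{thm:key}, we get
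\begin{equation}\label{eq:weighted}
|\cA|=\E_\alpha\bigl[|f|^2\,w\,\phi(B_\alpha)\bigr]\ge2^{-k-1}\,\E_\alpha\bigl[|f|^2w\bigr].
\end{equation}

Now let $Q(\alpha)=\sum_{x\in\zo^{k\times k}}e^{\ii\ip x\alpha}=\prod_{i,j}(1+e^{\ii\alpha_{ij}})$, so that $\E_\alpha[f\overline Q]=|\cA|$. By Cauchy--Schwarz and \eqref{eq:weighted},
\[
|\cA|^2\le\E_\alpha\bigl[|f|^2w\bigr]\cdot\E_\alpha\bigl[|Q|^2/w\bigr]
\le2^{k+1}|\cA|\cdot\Bigl(\E_t\bigl[(2+2\cos t)e^{-p\cos t}\bigr]\Bigr)^{k^2},
\]
where $t$ is uniform on $[0,2\pi)$. The first three moments of $\cos t$ are $0,\frac12,0$, and $e^{-s}\le1-s+s^2$ for $|s|\le1$. So the last expectation is at most $2-p+p^2\le2e^{-p/4}$. It follows that
\[
2^{k^2-m}\le|\cA|\le2^{k+1}\,2^{k^2}e^{-pk^2/4},
\]
and therefore $m\ge pk^2/4-k-1=\Omega(k^{3/2}/\sqrt{\log k})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}\label{sec:keyproof}

We compare the cosine with the positive function
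\[
g(x)=\max\{|\cos x|,1/2\}.
\]
It has period $\pi$ and equals $\cos x$ for $|x|\le\pi/3$. For real $x,y$ it satisfies
\begin{equation}\label{eq:complex}
|\cos(x+\ii y)|\le g(x)\,e^{2y^2},
\end{equation}
because $|\cos(x+\ii y)|^2=\cos^2x+\sinh^2y\le g(x)^2(1+4\sinh^2y)\le g(x)^2\cosh^2(2y)$ and $\cosh(2y)\le e^{2y^2}$.

For a \emph{shift} $u\in\R^k$ and a \emph{tilt} $h\in\R^k$, define
\begin{align*}
Z_B(u,h)&=e^{-2\norm h^2}\,\E_\tau\Bigl[e^{\ip h\tau}\prod_i\cos\bigl((B\tau+u)_i\bigr)\Bigr],\\
W_B(u,h)&=e^{-2\norm h^2}\,\E_\tau\Bigl[e^{\ip h\tau}\prod_i g\bigl((B\tau+u)_i\bigr)\Bigr].
\end{align*}
Thus $\phi(B)=Z_B(0,0)$. The function $W_B$ is positive and continuous, has period $\pi$ in each $u_i$, and is at most $e^{\sqrt k\norm h-2\norm h^2}$. Hence it attains a maximum, which we call $W_B^*$.

Let $\mu_{u,h}$ be the probability distribution on $\tau\in\{\pm1\}^k$ proportional to $e^{\ip h\tau}\prod_ig((B\tau+u)_i)$. The ratio $Z_B(u,h)/W_B(u,h)$ is the mean of $\prod_i(\cos/g)((B\tau+u)_i)$ under $\mu_{u,h}$. This product always lies in $[-1,1]$, and it equals $1$ when $\norm{B\tau+u}_\infty\le\pi/3$. Therefore
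\begin{equation}\label{eq:nocancel}
\Pr_{\mu_{u,h}}\Bigl[\norm{B\tau+u}_\infty\le\frac\pi3\Bigr]\ge\frac{19}{20}
\quad\Longrightarrow\quad
Z_B(u,h)\ge\frac9{10}\,W_B(u,h).
\end{equation}

The next two claims hold for every matrix that satisfies the hypothesis of Theorem~\ref{thm:key}, and so for $B^T$ as well as for $B$. The first says that $B\tau$ is concentrated at any near-maximizer.

\begin{claim}\label{clm:concentration}
If $W_B(u,h)\ge W_B^*/2$, then $\Pr_{\mu_{u,h}}\bigl[\norm{B(\tau-4h)}_\infty\le\pi/12\bigr]\ge19/20$.
\end{claim}

\begin{proof}
For every $v\in\R^k$, expanding $\norm{h+v}^2$ shows that
\[
\E_{\mu_{u,h}}\,e^{\ip v{\tau-4h}}=e^{2\norm v^2}\,\frac{W_B(u,h+v)}{W_B(u,h)}\le2e^{2\norm v^2}.
\]
Take $v=\pm B_i/(16\rho)$, where $B_i$ is the $i$th row of $B$. Then $2\norm v^2\le1/(128\rho)$, and Markov's inequality gives
\[
\Pr_{\mu_{u,h}}\Bigl[\pm\ip{B_i}{\tau-4h}>\frac14\Bigr]\le2\exp\Bigl(\frac1{128\rho}-\frac1{64\rho}\Bigr)=\frac1{40k}.
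\]
Since $1/4<\pi/12$, a union bound over the $k$ rows and the two signs proves the claim.
\end{proof}

The second claim removes the shift and the tilt, at the cost of transposing the matrix.

\begin{claim}\label{clm:transpose}
$W_{B^T}(0,0)\ge\frac9{10}\,W_B^*$.
\end{claim}

\begin{proof}
Let $(u,h)$ maximize $W_B$. Write $B\tau+u=c+\xi$, where $c=4Bh+u$ is fixed and $\xi=B(\tau-4h)$ is random. By periodicity in $u$, we may assume that $\norm c_\infty\le\pi/2$. By Claim~\ref{clm:concentration}, the event $\norm\xi_\infty\le\pi/12$ has probability at least $19/20$ under $\mu_{u,h}$.

We first show that $\norm c_\infty\le\pi/4$. Suppose that $|c_i|>\pi/4$. On the event above we have $\pi/6\le|c_i+\xi_i|\le7\pi/12$, so $g(c_i+\xi_i)\le\cos(\pi/6)<0.87$, while $g(\xi_i)\ge\cos(\pi/12)>0.96$. Replacing $u_i$ by $u_i-c_i$ would then multiply $W_B$ by
\[
\E_{\mu_{u,h}}\Bigl[\frac{g(\xi_i)}{g(c_i+\xi_i)}\Bigr]\ge\frac{19}{20}\cdot\frac{0.96}{0.87}>1,
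\]
contradicting maximality.

Since $\pi/4+\pi/12=\pi/3$, we may now apply \eqref{eq:nocancel}, which gives $Z_B(u,h)\ge\frac9{10}W_B^*$. On the other hand, we can write the product of cosines as an average over $\sigma$, and then average over $\tau$ first:
\begin{align*}
Z_B(u,h)&=e^{-2\norm h^2}\,\E_{\sigma,\tau}\,e^{\ip h\tau+\ii\ip\sigma{B\tau+u}}\\
&=e^{-2\norm h^2}\,\E_\sigma\Bigl[e^{\ii\ip\sigma u}\prod_j\cos\bigl((B^T\sigma)_j-\ii h_j\bigr)\Bigr].
\end{align*}
By \eqref{eq:complex}, the last expression has absolute value at most $\E_\sigma\prod_jg((B^T\sigma)_j)=W_{B^T}(0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Apply Claim~\ref{clm:transpose} first to $B^T$ and then to $B$:
\[
W_B(0,0)\ge\frac9{10}\,W_{B^T}^*\ge\frac9{10}\,W_{B^T}(0,0)\ge\frac{81}{100}\,W_B^*.
\]
So Claim~\ref{clm:concentration} applies at $(u,h)=(0,0)$, and $\norm{B\tau}_\infty\le\pi/12$ with probability at least $19/20$ under $\mu_{0,0}$. By \eqref{eq:nocancel} and $g\ge1/2$,
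\[
\phi(B)=Z_B(0,0)\ge\frac9{10}\,W_B(0,0)\ge\frac9{10}\cdot2^{-k}\ge2^{-k-1}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
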